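# A short proof of the basis theorem for binomial complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonsson Kling, Lundqvist and Nicklasson proved that if homogeneous binomials $a_ix_i^{d_i}-b_im_i$ with $a_i\ne0$ form a regular sequence, then the monomials divisible by no $x_i^{d_i}$ are a basis of the quotient. We prove this in a few lines, by writing down a linear map that kills the ideal and fixes these monomials. We then deduce their descriptions of the Macaulay dual generator and of the radical of the resultant. We also determine the monomial factor of that radical, which they determined only in part.

## 1. Introduction

Let $K$ be any field, $R=K[x_1,\dots,x_n]$, and

$$f_i=a_ix_i^{d_i}-b_im_i\qquad(1\le i\le n).$$

Here $a_i,b_i\in K$, $a_i\neq0$, and $m_i\ne x_i^{d_i}$ is a monomial of degree $d_i\ge1$. For $0\le k\le n$ put

$$I_k=(f_1,\dots,f_k),\qquad \mathcal M_k=\{x^\alpha\in R:\ \alpha_i<d_i\text{ for all }i\le k\},$$

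and write $I=I_n$ and $\mathcal M=\mathcal M_n$. Define scalars $c_i$ and Laurent monomials $q_i$ by

$$c_i=b_i/a_i,\qquad q_i=m_i/x_i^{d_i}.$$

We use multi-index notation, such as $c^r=\prod_i c_i^{r_i}$, with $0\in\mathbb N$ and $0^0=1$.

The *reduction graph* $G$ of [JLN] has the monomials of $R$ as vertices. Elements of $\mathcal M$ have no outgoing edge. Every other monomial $u$ has one outgoing edge $u\to uq_i$, whose label $i$ is the least index with $x_i^{d_i}\mid u$. The *label vector* $r$ of a path or cycle records the number $r_i$ of its edges labelled $i$.

The main theorem of [JLN] is part (a) below for $k=n$. We include the case $k<n$ and the accompanying rewriting rule.

**Theorem A** ([JLN, Theorem 1.8 and Lemma 1.6]). *Suppose that $f_1,\dots,f_k$ is a regular sequence.*

*(a) The set $\mathcal M_k$ is a $K$-basis of $R/I_k$.*

*(b) Follow the path in $G$ that starts at a monomial $u$. If it first meets $\mathcal M_k$ at $v$, with label vector $r$, then $u\equiv c^rv \pmod{I_k}$. If it never meets $\mathcal M_k$, and hence runs into a cycle, then $u\in I_k$.*

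### Previous proofs

In general no term order makes all the $x_i^{d_i}$ leading terms, and rewriting need not terminate. So the usual Gröbner basis argument does not apply.

Harima, Wachi and Watanabe [HWW] proved the basis theorem for quadrics with squarefree $m_i$. They factor Macaulay determinants and compare them with the resultant.

The only earlier proof of the general case that I know is that of Jonsson Kling, Lundqvist and Nicklasson [JLN]. Like [HWW], they prove that $\mathcal M$ *spans* $R/I$ and then count dimensions. The difficulty is to show that monomials on a cycle of $G$ lie in $I$. For this they prove that $a^r-b^r\neq0$, where $r$ is the label vector of the cycle. Their argument is an induction on $k$ which sums the relations around the cycle, specializes the coefficients, and contradicts regularity.

### What is new

We prove *linear independence* instead of spanning. Independence holds whether or not the sequence is regular, so its proof needs no information about the coefficients. The resulting proof of Theorem A(a) uses no graph, cycles, syzygies or resultants, and it removes the induction of [JLN]. Its only outside input is the Hilbert series of a regular sequence, which supplies the dimension count also used in the earlier proofs.

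Section 2 contains the whole proof of Theorem A. Sections 3 and 4 deduce the other two main results of [JLN], on the dual generator and the resultant. Section 5 adds a new result that completes the description of the radical of the resultant. No result of [JLN] or [HWW] is used.

The key definition was suggested by chip-firing. Replacing $x_i^{d_i}$ by $m_i$ is a firing move on a directed graph [BL, CRS], and choosing a least vector of moves, legal or not, imitates the least action principle for sandpiles [FLP, Lemma 2.3]. We need no theorem from that subject.

## 2. Proof of the basis theorem

**Lemma 1.** *The set $\mathcal M_k$ is linearly independent modulo $I_k$, whether or not $f_1,\dots,f_k$ is regular.*

*Proof.* For a monomial $u$, let

$$E(u)=\{r\in\mathbb N^k:\ uq^r\in\mathcal M_k\}.$$

Define a $K$-linear map $N:R\to R$ by

$$N(u)=\begin{cases}c^r\,uq^r&\text{if $r$ is the lexicographically least element of }E(u),\\ 0&\text{if }E(u)=\emptyset.\end{cases}$$

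If $u\in\mathcal M_k$, then $0\in E(u)$, so $N(u)=u$. It therefore suffices to show that $N(I_k)=0$.

Let $w$ be a monomial and $i\le k$. Every $r\in E(wx_i^{d_i})$ has $r_i\ge1$, because no $q_j$ with $j\ne i$ has $x_i$ in its denominator. Since $wx_i^{d_i}q_i=wm_i$, this gives

$$E(wx_i^{d_i})=e_i+E(wm_i),\tag{1}$$

where $e_i$ is the $i$-th unit vector. So either both sets are empty, or their least elements differ by $e_i$. In both cases $N(wx_i^{d_i})=c_iN(wm_i)$, that is, $N(wf_i)=0$. ∎

*Proof of Theorem A.* (a) Since $f_1,\dots,f_k$ is regular, $R/I_k$ has Hilbert series

$$\frac{(1-t^{d_1})\cdots(1-t^{d_k})}{(1-t)^n}.$$

This series also counts $\mathcal M_k$ by degree. By Lemma 1, $\mathcal M_k$ is a basis.

(b) Until it meets $\mathcal M_k$, the path uses only edges $wx_i^{d_i}\to wm_i$ with $i\le k$. The first claim follows from $wx_i^{d_i}\equiv c_iwm_i \pmod{I_k}$.

If $E(u)\ne\emptyset$, then by (1) each such step subtracts a unit vector from the least element of $E$. This can happen only finitely often. So if the path never meets $\mathcal M_k$, then $E(u)=\emptyset$ and $N(u)=0$. Finally, $N$ kills $I_k$ and fixes $\mathcal M_k$, so $\ker N=I_k$ by (a). Hence $u\in I_k$. ∎

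**Remark.** The proof of Lemma 1 does not use homogeneity. It works for arbitrary monomials $m_i$, over any commutative ring in which the $a_i$ are units.

## 3. The dual generator

Put $D=\sum_i(d_i-1)$ and $\mu=\prod_i x_i^{d_i-1}$. Let $W$ be the set of $\alpha\in\mathbb N^n$ such that the path from $x^\alpha$ ends at $\mu$, and let $r(\alpha)$ be the label vector of that path. Let $s$ be the coordinatewise maximum of the vectors $r(\alpha)$.

The ring $R$ acts on $K[X_1,\dots,X_n]$ by contraction: $x^\beta\circ X^\alpha$ is $X^{\alpha-\beta}$ if $\beta\le\alpha$ coordinatewise, and $0$ otherwise.

**Theorem B** ([JLN, Theorem 2.1]). *If $f_1,\dots,f_n$ is regular, then $I=\operatorname{Ann}(F)$, where*

$$F=\sum_{\alpha\in W}a^{s-r(\alpha)}b^{r(\alpha)}X^\alpha .$$

*In characteristic zero the same holds for the action by differentiation, once the coefficient of $X^\alpha$ is multiplied by $\binom{D}{\alpha_1,\dots,\alpha_n}$.*

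*Proof.* For $g\in R$, let $\lambda(g)$ be the coefficient of $\mu$ when $g+I$ is written in the basis $\mathcal M$. By Theorem A(b), $F=a^s\sum_\alpha\lambda(x^\alpha)X^\alpha$. Therefore

$$g\circ F=a^s\sum_\gamma\lambda(gx^\gamma)X^\gamma ,$$

which vanishes exactly when $\lambda(gR)=0$. This holds for every $g\in I$.

An Artinian complete intersection has a one-dimensional socle. Here the socle is spanned by $\mu$, which has the top degree. Every nonzero ideal of $R/I$ meets the socle. So if $g\notin I$, then some multiple of $g$ is congruent to $\mu$, and $\lambda(gR)\ne0$.

In characteristic zero, the linear isomorphism $X^\alpha\mapsto D!\,X^\alpha/(\alpha_1!\cdots\alpha_n!)$ carries contraction to differentiation. This gives the last claim. ∎

## 4. The resultant

From now on the $a_i$ and $b_i$ are indeterminates, which may be given any values in $\overline K$, including zero. Let $\operatorname{Res}\in K[a,b]$ be the resultant of $f_1,\dots,f_n$. We use only its basic property [CLO, Chapter 3]: it is nonzero at a point of $\overline K^{2n}$ exactly when the corresponding forms have no common zero in $\overline K^n$ other than the origin. Equivalently, the forms are a regular sequence.

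Write $\sqrt p$ for the product of the distinct irreducible factors of $p$, defined up to a nonzero scalar. For a cycle $C$ of $G$ with label vector $r$, put $p(C)=a^r-b^r$. Let $P$ be the product of the $p(C)$ over all cycles in degree $D+1$.

For an edge $u\to v$ with label $i$, put

$$g_u=(u/x_i^{d_i})\,f_i=a_iu-b_iv .$$

Every monomial $u$ of degree $D+1$ has an outgoing edge. The coefficients of the corresponding $g_u$ therefore form a square matrix, Macaulay's matrix, with rows and columns indexed by these monomials. Let $\Delta$ be its determinant.

**Theorem C** ([JLN, Lemma 1.6 and Theorems 3.6, 3.7]). *For every cycle $C$ of $G$, the polynomial $\sqrt{p(C)}$ divides $\operatorname{Res}$. Moreover,*

$$\sqrt{\operatorname{Res}}=a_1^{t_1}\cdots a_n^{t_n}\sqrt P\qquad\text{with } t_i\in\{0,1\}.$$

*If every edge labelled $i$ in degree $D+1$ lies on a cycle, then $t_i=0$. If no $m_j$ is a power of $x_i$, then $t_i=1$. In particular, if no $m_j$ is a power of a variable, then $\sqrt{\operatorname{Res}}=\sqrt\Delta=a_1\cdots a_n\sqrt P$.*

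*Proof.* For a cycle $C$, the $g_u$ with $u\in C$ involve only vertices of $C$. The determinant of their coefficient matrix has two terms and equals $p(C)$.

Order the monomials of degree $D+1$ by the number of steps they need to reach a cycle, keeping each cycle together. Macaulay's matrix becomes block triangular, with one block for each cycle and a $1\times1$ block for each remaining vertex. Hence

$$\Delta=a^\nu P,\tag{2}$$

where $\nu_i$ counts the edges labelled $i$ in degree $D+1$ that lie on no cycle.

Two implications hold at every point of $\overline K^{2n}$.

1. *If $\Delta\ne0$, then $\operatorname{Res}\neq0$.* Indeed, $I$ then contains every monomial of degree $D+1$, so the origin is its only zero.

2. *If $a_1\cdots a_n\operatorname{Res}\ne0$, then $p(C)\ne0$ for every cycle $C$.* Otherwise the $g_u$ with $u\in C$ are linearly dependent. If the edge leaving $u$ has label $i$, then $u/x_i^{d_i}\in\mathcal M_{i-1}$. So the dependence has the form $h_1f_1+\dots+h_kf_k=0$ for some $k$, with each $h_i$ in the span of $\mathcal M_{i-1}$ and $h_k\ne0$. Regularity gives $h_k\in I_{k-1}$, contradicting Lemma 1.

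By the Nullstellensatz, $\sqrt{\operatorname{Res}}$ divides $a^\nu P$, and $\sqrt{p(C)}$ divides $a_1\cdots a_n\operatorname{Res}$. No $a_i$ divides $p(C)$, so $\sqrt{p(C)}$ divides $\operatorname{Res}$. This proves the displayed formula, with $t_i=0$ whenever $\nu_i=0$.

If no $m_j$ is a power of $x_i$, then $e_i$ is a common zero of the $f_j$ whenever $a_i=0$. Hence $t_i=1$. The last claim now follows from (2). ∎

The factorization (2) and the syzygy in the second implication are ideas from [HWW] and [JLN]. Here they are needed only for the resultant, and Lemma 1 replaces the induction.

## 5. The exponents $t_i$

The two criteria in Theorem C do not cover all cases. Let $\Gamma$ be the directed graph on $\{1,\dots,n\}$ with an arrow $j\to l$ whenever $x_l\mid m_j$. Loops are allowed.

**Theorem D.** *We have $t_i=1$ if and only if $\Gamma$ has an infinite directed walk that starts at $i$ and never returns to $i$.*

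*Proof.* By Theorem C, $t_i=1$ exactly when $\operatorname{Res}$ vanishes on the hyperplane $a_i=0$ of $\overline K^{2n}$.

Suppose such a walk exists. Set $a_i=0$ and give all other coefficients arbitrary nonzero values. Let $T$ be the set of vertices $j\ne i$ at which some infinite walk avoiding $i$ starts. For each $j\in T\cup\{i\}$, the monomial $m_j$ contains a variable indexed by $T$. So setting $x_i=1$, and $x_l=0$ for $l\in T$, makes all these $f_j$ vanish.

The remaining vertices induce a subgraph of $\Gamma$ without cycles or loops. Their equations $a_jx_j^{d_j}=b_jm_j$ can therefore be solved for the $x_j$ one after another in $\overline K$. This gives a nonzero common zero. Thus $\operatorname{Res}$ vanishes on a dense subset of the hyperplane, and $t_i=1$.

Now suppose no such walk exists. Since $\operatorname{Res}$ is a nonzero polynomial, we can choose nonzero values for all coefficients with $\operatorname{Res}\ne0$. Replace $a_i$ by $0$, and let $z$ be a common zero of the new system.

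Then $m_i(z)=0$, so $z_j=0$ for some arrow $i\to j$. If $j\neq i$, then $f_j(z)=0$ gives $m_j(z)=0$, and we can continue from $j$ in the same way. This walk must return to $i$, so $z_i=0$. Hence $z$ is also a zero of the original system, which forces $z=0$. The new system therefore has nonzero resultant, and $t_i=0$. ∎

**Example.** Take $d_1=d_2=d_3=2$ and $(m_1,m_2,m_3)=(x_1x_2,\ x_1x_3,\ x_1^2)$, as in [JLN, Example 1.7]. The label vector $r$ of a cycle satisfies $q^r=1$, so it is a multiple of $(4,2,1)$. In degree $4$ there are six edges labelled $1$. Hence there is exactly one cycle in that degree, and two of these six edges lie outside it.

Since $m_3$ is a power of $x_1$, neither criterion of Theorem C decides $t_1$. Theorem D gives $(t_1,t_2,t_3)=(0,1,1)$, so

$$\sqrt{\operatorname{Res}}=a_2a_3\,(a_1^4a_2^2a_3-b_1^4b_2^2b_3).$$
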